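# ASYMPTOTIC NORMALITY ON THE WHOLE HALF-LINE WITH TWICE CENSORED DATA: NECESSARY AND SUFFICIENT CONDITIONS

Claude

*Autonomous unpublished manuscript*

We determine all distributions of twice censored data for which the Patilea–Rolin product-limit process converges weakly on the whole half-line. We also determine all those for which the estimator is uniformly root-$n$ consistent. The conditions are explicit and involve only the observed distribution, which may have atoms. The proof rests on a reverse-time martingale representation of the estimator. Without left censoring we obtain the corresponding criteria for the Kaplan–Meier estimator, which show that the classical integrability condition of Gill and Ying is not necessary.

**1. Introduction.** Let a lifetime $T$ compete with a second risk $V$, and let the failure time $\min(T,V)$ be censored from the left by $U$, the three variables being independent. One observes $Y=\max[\min(T,V),U]$ and a mark $A$, equal to $0$ if $U<T\le V$, to $1$ if $U<V<T$, and to $2$ otherwise. Write $H_k=P(Y\in\cdot\,,A=k)$ and $H=H_0+H_1+H_2$.

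Patilea and Rolin [8] introduced a product-limit estimator for this scheme, their Model $I$, and proved its uniform strong convergence on the half-line. Their central limit theorem ([8], Theorem 7.3) is more restricted. It holds on intervals where the probability of being at risk does not vanish at the right end, and it assumes
$$\int_{(t_{00},\infty]}\frac{H_2(du)}{H([0,u])^2}<\infty,\tag{1}$$
where $t_{00}$ is the left endpoint of $H_0$. They suggest that (1) might be relaxed, and name the lack of an evident martingale structure as the obstacle. The same condition appears as (D4) in the extension to covariates by Volgushev and Dette [12]. For a law of the iterated logarithm, see [7].

When $H_2=0$ the estimator is that of Kaplan and Meier. Gill [6] and Ying [13] proved its weak convergence on the whole line under the condition
$$\int\frac{F_T(dt)}{F_V([t,\infty])}<\infty,\tag{2}$$
which remains the standard assumption (e.g., [3]). Chen and Lo [2] gave necessary and sufficient conditions for rates of uniform convergence, and Einmahl and Koning [4] proved a Chibisov–O'Reilly theorem for weighted processes under right censoring.

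We remove both restrictions in [8] by finding conditions that are necessary as well as sufficient. Nothing is assumed about continuity or supports. To our knowledge, the criterion for weak convergence is new even for the Kaplan–Meier estimator. We use Gill's martingale identity and linear bounds [5, 6], and our series conditions are of Kolmogorov and Chibisov–O'Reilly type (see [9]). The main new ingredient is that the estimator can be written in terms of an odds process which is predictable in reverse time.

Section 2 moves the problem to a scale without ties. Section 3 states the conditions and the main theorem, and Section 4 compares them with (1) and (2). The martingale representation is derived in Section 5 and is used in Section 6 to control the endpoints. Section 7 completes the proof.

**2. The estimator on the rank scale.** Let $(Y_i,A_i)$, $i\le n$, be i.i.d. in $[0,\infty)\times\{0,1,2\}$. As in [8], the subdistributions are arbitrary apart from the convention $H_0(\{0\})=H_1(\{0\})=0$. We exclude the trivial case $H_0=0$. The target $F_T^I$ is given by the product-integrals
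$$F_2^I([0,t))=\prod_{[t,\infty)}\Big(1-\frac{H_2(ds)}{H([0,s])}\Big),\qquad F_T^I((t,\infty])=\prod_{[0,t]}\Big(1-\frac{H_0(ds)}{F_2^I([0,s))-H([0,s))}\Big).\tag{3}$$
The estimator $F_{nT}^I$ is obtained by substituting the empirical subdistributions.

We break ties by the usual randomization. With $\Theta$ uniform on $(0,1)$ and independent of $(Y,A)$, put
$$X=H([0,Y))+\sum_{k<A}H_k(\{Y\})+\Theta H_A(\{Y\}),\qquad \mu_k=P(X\in\cdot\,,A=k).$$
Then $\mu_0+\mu_1+\mu_2$ is Lebesgue measure on $[0,1]$. The subscript $01$ denotes a sum over $k=0,1$. The original time points correspond to the closed set
$$\mathcal T=\{H([0,t]),\,H([0,t)):t\ge0\}\cup\{1\}.$$
Each component of $[0,1]\setminus\mathcal T$, called a *gap*, comes from an atom $t$ of $H$. It consists of three consecutive intervals of lengths $H_k(\{t\})$, the $k$th of which carries only $\mu_k$.

Define
$$K(x)=\exp\Big\{-\int_x^1\frac{\mu_{01}(du)}u\Big\},\qquad L(x)=\exp\Big\{-\int_x^1\frac{\mu_2(du)}u\Big\},\qquad c(x)=\int_x^1\frac{\mu_{01}(du)}{u^2},\tag{4}$$
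so that $KL=x$ and $c\le1/x$. Let $\tau$ be the right endpoint of the support of $\mu_{01}$. On $[0,\tau)$ put $\bar K=1-K$, $\Omega=K/\bar K$ and
$$\begin{gathered}\Lambda(x)=\int_0^x\Omega(u)\frac{\mu_0(du)}u,\qquad S=1-F=e^{-\Lambda},\qquad \bar G=1-G=\bar K/S,\\ \Gamma(x)=\int_0^x\frac{d\Lambda}{\bar K},\qquad \Gamma_1=\Omega-\Gamma.\end{gathered}\tag{5}$$
Extend $\Lambda,S,F,\Gamma$ to $[\tau,1]$ by their limits at $\tau$. When the latent distributions are identified, $F,G,L,K$ are the distribution functions of $T,V,U,\min(T,V)$ on the new scale. Differentiation gives
$$d\Gamma=\frac{d\mu_0}{L\bar K^2}=\frac{dF}{S^2\bar G},\qquad d\Gamma_1=\frac{d\mu_1}{L\bar K^2}=\frac{dG}{S\bar G^2},\qquad f:=\frac{dF}{d\mu_0}=\frac1{L\bar G}.\tag{6}$$
In particular, $G$ is nondecreasing, and $f$ is constant on the $\mu_0$-interval of each gap.

Fix $m\in(0,\tau)$. The letter $C$ denotes constants that depend on the distribution and on $m$, and $\asymp$ means equality up to such factors. We have $F\le\Lambda\le\Gamma$ and, since $\Gamma_1(0)=G(0)/\bar G(0)$,
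$$\Gamma\asymp F,\quad\Gamma_1\asymp G\quad\text{on }[0,m];\qquad \bar K(x)\asymp\mu_{01}((x,1])\asymp c(x)\quad\text{on }[m,\tau).\tag{7}$$

For the sample, let $X_{(1)}=\min_iX_i$, $R(x)=\#\{i:X_i\le x\}$ and
$$\begin{gathered}\hat K(x)=\prod_{X_i>x,\,A_i\ne2}\Big(1-\frac1{R(X_i)}\Big),\qquad\hat\Omega=\frac{\hat K}{1-\hat K}\in[0,\infty],\\ \hat S(x)=1-\hat F(x)=\prod_{X_i\le x,\,A_i=0}\Big(1+\frac{\hat\Omega(X_i)}{R(X_i)}\Big)^{-1}.\end{gathered}\tag{8}$$

LEMMA 2.1. *Almost surely, for all $t\ge0$ and $x=H([0,t])$, we have $F_T^I([0,t])=F(x)$ and $F_{nT}^I([0,t])=\hat F(x)$.*

PROOF. Note that $d\Lambda=d\mu_0/(L-x)$. Off the gaps, the substitution $x=H([0,t])$ turns the integrals defining $L$ and $S$ into the continuous parts of (3). Let a gap have intervals $(x_k,x_{k+1})$, $k=0,1,2$. Then $L$ is constant on $[x_0,x_2]$, and the gap contributes the factors
$$\frac{x_2}{x_3}\qquad\text{and}\qquad1-\frac{x_1-x_0}{L(x_0)-x_0}$$
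to $L$ and $S$, respectively (with $0/0=0$). These are the atomic factors in (3).

Define $\hat L$ like $\hat K$, using the observations with $A_i=2$. By telescoping, $n\hat K\hat L=R$ on $[X_{(1)},1]$. Hence the factor of $\hat S$ in (8) equals $1-1/(n\hat L-R+1)$. Over each gap, the products defining $\hat L$ and $\hat S$ telescope to the empirical versions of the two factors above. $\square$

Put $\alpha_n=\sqrt n(\hat F-F)$. Only countably many points of $\mathcal T$ are not of the form $H([0,t])$, and at these $\alpha_n$ is almost surely zero or a left limit of the original process. So it is equivalent to study $\alpha_n$ in $\ell^\infty(\mathcal T)$. Weak convergence always means convergence for the supremum norm to a tight limit, as in [11].

**3. Endpoint conditions.** Let
$$J(a)=\int_0^a\frac{G^2\,d\mu_0+F^2\,d\mu_1}{x^2},$$
and, for integers $k\ge0$,
$$\begin{aligned}\ell_k&=\sup\{F(t)^2c(t):t\in\mathcal T,\ 2^{-k-1}<F(t)\le2^{-k}\},\\ r_k&=\sup\{S(t)^2\Gamma(t):t\in\mathcal T,\ 2^{-k-1}<S(t)\le2^{-k}\}.\end{aligned}$$
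We set $\sup\emptyset=0$ and $e^{-\varepsilon/0}=0$. There is one condition for each endpoint.

**(L)** $J(m)<\infty$; $\ F(x)^2=o(\mu_0([0,x]))$ as $x\downarrow0$; and $\sum_ke^{-\varepsilon/\ell_k}<\infty$ for every $\varepsilon>0$.

**(R)** If $S(\tau)>0$, then $\Gamma(\tau)<\infty$. If $S(\tau)=0$, then $S(x)^2=o(\mu_0([x,1]))$ as $x\uparrow\tau$, and $\sum_ke^{-\varepsilon/r_k}<\infty$ for every $\varepsilon>0$.

Conditions **(L′)** and **(R′)** are obtained by replacing $o$ with $O$, and "every $\varepsilon$" with "some $\varepsilon$".

The integrals control the asymptotic variance. The $o$-conditions control the mass beyond the extreme uncensored observations, and the series control the paths of the limit.

Let $W_0,W_1$ be independent Gaussian white noises with intensities $\mu_0,\mu_1$. Put $\beta(x)=\int_x^1W_{01}(du)/u$, which is a Brownian motion at time $c(x)$. If $J(m)<\infty$, then by (7) we may define
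$$\xi(t)=\int_0^t\frac{\Gamma_1\,dW_0-\Gamma\,dW_1}x-\Gamma(t)\beta(t),\qquad0<t<\tau.\tag{9}$$
Set $\xi(0)=0$. On $[\tau,1]$, define $S\xi$ to be $0$ if $S(\tau)=0$, and to be its $L^2$-limit at $\tau$ if $\Gamma(\tau)<\infty$. This limit exists by (18) below.

THEOREM 3.1. *Consider the process $\sqrt n(F_{nT}^I-F_T^I)([0,t])$, $0\le t<\infty$.*

(a) *It converges weakly if and only if* (L) *and* (R) *hold. The limit is then the centered Gaussian process $(S\xi)(H([0,t]))$.*

(b) *Its supremum norm is bounded in probability if and only if* (L′) *and* (R′) *hold.*

(c) *If $0<H([0,t^*])<\tau$, then* (a) *and* (b) *hold for the restriction to $[0,t^*]$, with* (R) *and* (R′) *deleted.*

REMARK. The proof of sufficiency uses only the weaker relations $F^2=o(x)$ and $S^2=o(\bar K)$, or their $O$-versions. These may therefore be substituted in (L), (R), (L′) and (R′).

REMARK. The theorem also covers Model $II$ of [8]. Break ties in the order $0,2,1$, replace $X$ by $1-X$, and interchange the marks $1$ and $2$. The computation in Lemma 2.1 then gives $F_T^{II}([0,t])=S(H((t,\infty]))$, and likewise for the estimator. The order of the three intervals in a gap is used nowhere else.

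**4. Comparisons with earlier conditions.** We begin with a simple sufficient condition.

PROPOSITION 4.1. *If $f$ is square integrable for $\mu_0$ near $0$, then* (L) *holds. If it is so near $\tau$, then* (R) *holds. In particular, weak convergence on the whole half-line holds when*
$$\int\Big(\frac{dF_T^I}{dH_0}\Big)^2dH_0<\infty.\tag{10}$$

PROOF. The $o$-conditions follow from the Cauchy–Schwarz inequality. Hardy's inequality gives $\int_0^m(F/x)^2dx\le4\int_0^mf^2d\mu_0$, and $G/x\le K/x\le f$. Hence $J(m)<\infty$. Next,
$$\sum_k\ell_k\le\sum_k4^{-k}\int_{\{F>2^{-k-1}\}}\frac{dx}{x^2}\le C\int_0^1\frac{F^2}{x^2}\,dx.$$
In the same way $\sum_kr_k\le C\int S^2d\Gamma$. By (6), $S^2d\Gamma\le f^2d\mu_0$, which also gives $\Gamma(\tau)<\infty$ if $S(\tau)>0$. Finally, use $e^{-\varepsilon/v}\le v/\varepsilon$. $\square$

In an identified latent model, (10) reads
$$\int\frac{F_T(dt)}{F_U([0,t))F_V([t,\infty])}<\infty,$$
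a two-sided form of (2). Condition (1) forces $F_2^I([0,t_{00}])>0$ ([8], proof of Lemma 7.2), so it makes $f$ bounded $\mu_0$-a.e. near $0$. It is thus stronger even than the hypothesis at $0$ in Proposition 4.1. The hazard statement of [8] follows on $[0,t^*]$ under (L) alone, by Theorem 3.1(c) and the delta method.

If $H_0$ has no atoms, the $o$-condition and the series merge into one integral test.

PROPOSITION 4.2. *Suppose that $H_0$ has no atoms. Then* (L) *holds if and only if $J(m)<\infty$ and*
$$\int_0^m\exp\Big\{-\frac{\varepsilon x}{F(x)^2}\Big\}\frac{F(dx)}{F(x)}<\infty\qquad\text{for every }\varepsilon>0.\tag{11}$$
*If $S(\tau)=0$, then* (R) *holds if and only if*
$$\int_0^\tau\exp\Big\{-\frac{\varepsilon\bar G(x)}{S(x)}\Big\}\frac{F(dx)}{S(x)}<\infty\qquad\text{for every }\varepsilon>0.\tag{12}$$
*The same is true of* (L′) *and* (R′)*, with "some" in place of "every".*

PROOF. Now $F$ is constant on gaps, so the first point at which it takes a given value lies in $\mathcal T$.

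For (11) we may assume $F>0$ on $(0,1]$, since otherwise both conditions hold. For large $k$, let $s_k$ be the first point where $F=2^{-k}$, and put $w_k=4^{-k}/s_k$. On $[s_{k+1},s_k]$ we have $w_k/4\le F^2/x\le4w_{k+1}$. So (11) is equivalent to the series condition for $(w_k)$. That condition gives $F^2=o(x)$, and it gives the series condition for $(\ell_k)$ because $\ell_k\le4w_{k+1}$. By the first remark in Section 3, this proves one direction.

Conversely, $dF\le C(F+G)\,d\mu_0/x$ on $[0,m]$. Integrating over $[s_{k+1},s_k]$ and using Cauchy–Schwarz,
$$2^{-k-1}\le C\sqrt{s_k}\,\big\{2^{-k}\sqrt{c(s_{k+1})}+\sqrt{J_k}\big\},\qquad J_k=J(s_k)-J(s_{k+1}).$$
Hence $w_k\le C\max(\ell_{k+1},J_k)$. Since $\sum J_k<\infty$, (L) implies (11).

For (12), let $s_k$ be the first point where $S=2^{-k}$, and put $w_k=2^{-k}/\bar G(s_k)$. Then $w_k/2\le S/\bar G=S^2/\bar K\le2w_{k+1}$ on $[s_k,s_{k+1}]$. By (6), $\Gamma\le1/(S\bar G)$ and $\Gamma(s_{k+1})\ge2^k/\bar G(s_k)$. Thus $r_k\le2w_{k+1}$ and $r_{k+1}\ge w_k/4$, and we conclude as before. $\square$

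EXAMPLE 1. Let $T,V,U$ be Weibull with shapes $\gamma_T,\gamma_V,\gamma_U$. Then (1) never holds. If $\gamma_U<\gamma_T$, then (L) holds by Proposition 4.1. If $\gamma_U\ge\gamma_T$, even (L′) fails. Indeed, for $\gamma_V\le\gamma_T$ we have $G\asymp K$ near $0$, so $J(m)\ge C^{-1}\int_0^mdF/L=\infty$. For $\gamma_V>\gamma_T$, the ratio $x/F^2\asymp L/F$ is bounded near $0$, so (11) fails for all $\varepsilon$.

EXAMPLE 2. Let $H_2=0$, $P(T>t)=e^{-t}$ and $P(V>t)=e^{-t}g(t)$. Here (L) holds, (2) reads $\int_0^\infty dt/g(t)<\infty$, and (12) reads $\int_0^\infty e^{-\varepsilon g(t)}dt<\infty$. For gamma censoring, $g(t)=1+t$, the Kaplan–Meier process converges on the whole line although (2) fails. For $g(t)=1+\log(1+t)$, it is bounded in probability but does not converge.

**5. Reverse martingales.** From now on $\int_s^t$ is taken over $(s,t]$, and $1/R=0$ where $R=0$. Let $N_k$ be the counting measure of the $X_i$ with $A_i=k$, and put
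$$dM_k=dN_k-R\,d\mu_k/x.$$
Let time run from $1$ down to $0$. Then the $M_k$ are orthogonal martingales with predictable variations $R\,d\mu_k/x$. The processes $R$, $\hat K$ and $\hat\Omega$ are predictable, since at $x$ they depend only on the observations exceeding $x$.

Let $\mathcal M(x)=\sum_k\int_x^t\phi_k\,dM_k$, $s\le x\le t$, with predictable integrands. Suppose that, on an event $\mathcal E$, its total predictable variation is at most $v$. Then
$$\begin{gathered}E[1_{\mathcal E}\mathcal M(x)^2]\le v,\qquad P(\mathcal E,\ \sup|\mathcal M|\ge y)\le v/y^2,\\ P(\mathcal E,\ \sup|\mathcal M|\ge y)\le2\exp\Big\{-\frac{y^2}{2(v+wy)}\Big\}\quad\text{if also all }|\phi_k|\le w\text{ on }\mathcal E.\end{gathered}\tag{13}$$
After truncating the integrands and stopping, these are the martingale isometry, Doob's inequality and the Bernstein–Freedman inequality ([10], Lemma 2.1). Since $\int_s^x=\mathcal M(s)-\mathcal M(x)$, they apply to forward integrals at the cost of a factor $2$.

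Let $Z$ solve
$$Z(x)=1-\int_x^1\frac ZR\,dM_{01}.\tag{14}$$
Then $Z=\hat K/K$ on $[X_{(1)},1]$, which is Gill's identity [5] in reverse time. As $Z$ is a nonnegative local martingale, we have, for $\lambda\ge1$,
$$P(\sup Z>\lambda)\le1/\lambda,\qquad P\big(R(x)<nx/\lambda\text{ for some }x\ge X_{(1)}\big)\le e\lambda e^{-\lambda}.\tag{15}$$
The second inequality is the linear bound for the uniform empirical distribution function ([9], Chapter 10).

Put $\theta=\bar K/(1-\hat K)$. Where $R>0$ and $\hat K<1$,
$$\hat\Omega=Z\Omega\theta,\qquad\theta-1=\theta\Omega(Z-1),\qquad(\hat\Omega-\Omega)\,d\mu_0/x=(Z-1)\theta\,d\Gamma.\tag{16}$$
Define
$$\Delta_n(s,t)=\sqrt n\Big\{\int_s^t\log(1+\hat\Omega/R)\,dN_0-\int_s^td\Lambda\Big\},\qquad dQ=(\hat\Omega/R)^2dN_0.$$
By (8), $\hat S/S=\exp\{-\Delta_n(0,\cdot)/\sqrt n\}$ where $S>0$. Using $0\le u-\log(1+u)\le u^2$ and (16), we obtain, for $0\le s<t<\tau$ with $\hat K(t)<1$,
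$$\frac{\Delta_n(s,t)}{\sqrt n}=\int_s^t\frac{Z\Omega\theta}R\,dM_0+\int_s^t1_{\{R>0\}}(Z-1)\theta\,d\Gamma-\int_s^t1_{\{R=0\}}\,d\Lambda-e_n(s,t),\tag{17}$$
where $0\le e_n(s,t)\le Q((s,t])$.

LEMMA 5.1. *For any distribution and any $0<a<b<\tau$, the process $\Delta_n(s,t)$, $a\le s\le t\le b$, converges weakly to the continuous Gaussian process*
$$\begin{aligned}\xi(s,t)&=\int_s^t\frac\Omega x\,dW_0-\int_s^t\beta\,d\Gamma\\&=\int_s^t\frac{\Gamma_1\,dW_0-\Gamma\,dW_1}x-\Gamma(t)\beta(t)+\Gamma(s)\beta(s).\end{aligned}\tag{18}$$

PROOF. By the Glivenko–Cantelli theorem and (13)–(15), $R/(nx)$ and $Z$ tend to $1$ in probability, uniformly on $[a,1]$. Hence $\theta\to1$ uniformly on $[a,b]$, and $Q((a,b])=O_P(1/n)$.

Multiply the martingales in (14) and (17) by $\sqrt n$. Their integrands are then uniformly $O_P(n^{-1/2})$. Their predictable covariations converge in probability to those of $\int dW_{01}/x$ and $\int\Omega\,dW_0/x$. Rebolledo's martingale central limit theorem ([1], Theorem II.5.1) gives joint convergence to these processes. In particular, $\sqrt n(Z-1)$ converges to $-\beta$, and (17) yields the first expression in (18). The second follows by integration by parts. $\square$

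**6. Maximal inequalities at the endpoints.** We shall use the elementary bound
$$e^{-z/(u+v)}\le e^{-z/(2u)}+2v/z,\qquad z>0,\ u,v\ge0.\tag{19}$$

LEMMA 6.1. *Let $\eta(a)=\sup_{0<x\le a}\Gamma(x)/\sqrt x$, and suppose that $J(m)$ and $\eta(m)$ are finite. For each $\delta>0$ there is $C=C_\delta$ such that, for all $a\in(0,m]$ and $\varepsilon>0$,*
$$\begin{aligned}&\limsup_nP\Big(\sup_{t\in\mathcal T\cup\{a\},\,t\le a}|\Delta_n(0,t)|>\varepsilon\Big)\\&\qquad\le\delta+C\Big\{\frac{\eta(a)}\varepsilon+\frac{\eta(a)^2+J(a)+a}{\varepsilon^2}+\sum_{k:\,2^{-k-1}<F(a)}e^{-\varepsilon^2/(C\ell_k)}\Big\}.\end{aligned}$$

PROOF. Write $\eta=\eta(a)$. Let $\mathcal E$ be the event that $Z\le\lambda$ on $[0,1]$, $R\ge nx/\lambda$ on $[X_{(1)},1]$, and $1-\hat K(m)\ge\bar K(m)/2$. Choose $\lambda\ge1$ so that $\limsup_nP(\mathcal E^c)\le\delta$. We work on $\mathcal E$, where $\theta\le C$ on $[0,m]$. Constants may depend on $\lambda$.

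By (14) and integration by parts,
$$\int_0^t(Z-1)\,d\Gamma=\Gamma(t)(Z(t)-1)-\int_0^t\frac{\Gamma Z}R\,dM_{01}.$$
Substitute this and $\theta=1+\theta\Omega(Z-1)$ into (17):
$$\begin{aligned}\frac{\Delta_n(0,t)}{\sqrt n}={}&\Gamma(t)(Z(t)-1)+\int_0^t\frac ZR\big[\{\Gamma_1+\theta\Omega^2(Z-1)\}\,dM_0-\Gamma\,dM_1\big]\\&+\int_0^t1_{\{R>0\}}\theta\Omega(Z-1)^2d\Gamma-\int_0^t1_{\{R=0\}}\{(Z-1)\,d\Gamma+d\Lambda\}-e_n(0,t).\end{aligned}\tag{20}$$
For each of the five terms we bound the probability that its supremum exceeds $\varepsilon/(5\sqrt n)$. We leave the first term until last.

*Second term.* We have $\Omega^4\le8(\Gamma^4+\Gamma_1^4)\le C(x^2+\Gamma_1^2)$ on $[0,m]$. So the predictable variation is at most $C(J(a)+a)/n$, and (13) applies.

*Third term.* By (13) and (14), $E[1_{\mathcal E}(Z(x)-1)^2]\le C\min\{1,1/(nx)\}$. Since $\Gamma\le\eta\sqrt x$, integration by parts gives
$$\int_0^a\min\{1,1/(nx)\}\,d\Gamma\le3\eta/\sqrt n.$$
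Markov's inequality gives the bound $C\eta/\varepsilon$.

*Fourth term.* It is at most $C\eta X_{(1)}^{1/2}$ in absolute value, and $EX_{(1)}^{1/2}\le n^{-1/2}$. This again gives $C\eta/\varepsilon$.

*Fifth term.* At the observations in $(0,a]$ we have $\hat\Omega\le C(\Gamma_1+\Gamma)$ and $\Gamma^2\le CR/n$. Hence
$$Q((0,a])\le\frac C{n^2}\int_0^a\frac{\Gamma_1^2}{x^2}\,dN_0+\frac Cn\sum_{j\le n}\frac1j=O_P\Big(\frac{\log n}n\Big),$$
which is negligible.

*First term.* At $t=a$, (13) gives the bound $C\Gamma(a)^2c(a)/\varepsilon^2\le C\eta^2/\varepsilon^2$. Next, consider a nonempty block
$$\{t\in\mathcal T\cap[0,a]:2^{-k-1}<F(t)\le2^{-k}\},$$
with infimum $t_k$. Then $c(t_k)\le4^{k+1}\ell_k$ and $1/t_k\le4^{k+1}\eta^2$. On $(t_k,1]$, the martingale (14) therefore has variation at most $C4^k\ell_k/n$ and integrand at most $C4^k\eta^2/n$.

By (7), an exceedance in the block requires $|Z-1|>y_k:=\varepsilon2^k/(C_1\sqrt n)$ for a fixed constant $C_1$. This is impossible on $\mathcal E$ if $y_k>\lambda$. Otherwise, by (13) and (19), it has probability at most
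$$2\exp\Big\{-\frac{\varepsilon^2}{C(\ell_k+\eta^2y_k)}\Big\}\le2e^{-\varepsilon^2/(2C\ell_k)}+\frac{4C\eta^2y_k}{\varepsilon^2}.$$
The $y_k$ not exceeding $\lambda$ sum to at most $2\lambda$. Summing over the blocks completes the proof. $\square$

LEMMA 6.2. (i) *If $\Gamma(\tau)<\infty$, then for every $\varepsilon>0$,*
$$\lim_{b\uparrow\tau}\limsup_nP\Big(\sup_{t\ge b}|\Delta_n(b,t)|>\varepsilon\Big)=0.$$

(ii) *Let $\rho(b)=\sup_{b\le x<\tau}S(x)/\sqrt{\bar K(x)}$. Suppose that $S(\tau)=0$ and $\rho(m)<\infty$. Then, for all $b\in[m,\tau)$ and $\varepsilon>0$,*
$$\begin{aligned}\limsup_nP\Big(\sup_{t\in\mathcal T,\,t\ge b}|\alpha_n(t)|>2\varepsilon\Big)\le{}&\limsup_nP\big(S(b)|\Delta_n(0,m)|>\varepsilon/6\big)\\&+C\Big\{\frac{\rho(b)^2}{\varepsilon^2}+\sum_{k:\,2^{-k-1}<S(b)}e^{-\varepsilon^2/(Cr_k)}\Big\}.\end{aligned}$$

PROOF. Let $\mathcal E_0=\{Z\le2\text{ and }R\ge nx/2\text{ on }[m,1]\}$, so that $P(\mathcal E_0)\to1$. On $\mathcal E_0$, for $x\ge m$, the martingale (14) on $(x,1]$ has variation at most $C\bar K(x)/n$ and integrand at most $C/n$. For a sequence $b_n\uparrow\tau$ to be chosen, let
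$$\mathcal E=\mathcal E_0\cap\{|Z-1|\le\bar K/2\text{ on }[m,b_n]\}.$$
Apply (13) on each set $\{2^j\le\bar K/\bar K(b_n)<2^{j+1}\}$, $j\ge0$, and sum. This gives
$$P(\mathcal E^c)\le o(1)+C/(n\bar K(b_n)).\tag{21}$$

On $\mathcal E$ we have $\theta\le2$ and $\hat\Omega/R\le C/(n\bar K)$ throughout $[m,b_n]$. Let $m\le s<t\le b_n$. By (6), the martingale in (17) then has variation at most $C\{\Gamma(t)-\Gamma(s)\}/n$, and its integrand is at most $C/(n\bar K(t))$. Also, for deterministic $g\ge0$,
$$E\Big[1_{\mathcal E}\int_s^tg\,dQ\Big]\le\frac Cn\int_s^tg\,d\Gamma.\tag{22}$$

(i) Choose $b_n$ with $\bar K(b_n)=n^{-1/2}$, so that $P(\mathcal E)\to1$. Since $d\mu_0\le\bar K^2d\Gamma$ and $d\Lambda=\bar K\,d\Gamma$, both $n\mu_0((b_n,1])$ and $\sqrt n\{\Lambda(\tau)-\Lambda(b_n)\}$ are at most $\Gamma(\tau)-\Gamma(b_n)\to0$. Hence $\sup_{t\ge b_n}|\Delta_n(b_n,t)|\to0$ in probability.

On $[b,b_n]$, multiply (17) by $\sqrt n$. The martingale has variation at most $C\{\Gamma(\tau)-\Gamma(b)\}$. The second term is at most $2\{\Gamma(\tau)-\Gamma(b)\}$ times $\sqrt n\sup_{[m,1]}|Z-1|=O_P(1)$. The third vanishes, and the last is negligible by (22). This proves (i).

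(ii) Write $\rho=\rho(b)$ and choose $b_n$ with $\sqrt nS(b_n)=\varepsilon$. By (21), $P(\mathcal E^c)\le o(1)+C\rho^2/\varepsilon^2$.

For $x\in[m,b_n]$, put $\zeta(x)=1_{\mathcal E}|Z(x)-1|\sqrt{n/\bar K(x)}$. Only deviations $y\le\bar K(x)/2$ are possible on $\mathcal E$, so (13) gives $P(\zeta(x)\ge z)\le2e^{-z^2/C}$. Thus $E\exp\{\zeta(x)^2/C\}\le2$ with a larger $C$. On $\mathcal E$,
$$\int_m^t|Z-1|\theta\,d\Gamma\le\frac2{\sqrt n}\int_m^t\zeta\,dI,\qquad I(t)=\int_0^t\frac{d\Lambda}{\sqrt{\bar K}}.$$
Since $\bar K=e^{-\Lambda}\bar G$ and $\bar G$ is nonincreasing, $I\le2/\sqrt{\bar K}$. Therefore
$$I(t)^2=2\int_0^tI\,dI\le4\Gamma(t).$$
Jensen's inequality, applied to the normalized measure $dI$ on $(m,t]$, now gives
$$P\Big(\int_m^t\zeta\,dI>z\Big)\le2e^{-z^2/(C\Gamma(t))}.$$
Define the nondecreasing process
$$D(t)=\sup_{m\le s\le t}\Big|\int_m^s\frac{Z\Omega\theta}R\,dM_0\Big|+\int_m^t|Z-1|\theta\,d\Gamma.$$
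The last bound and (13) yield
$$P(\mathcal E,\ D(t)>y)\le4\exp\Big\{-\frac{ny^2}{C(\Gamma(t)+y/\bar K(t))}\Big\},\qquad m\le t\le b_n.\tag{23}$$

By (17), on $\mathcal E$ and for $b\le t\le b_n$,
$$S(t)|\Delta_n(0,t)|\le S(b)|\Delta_n(0,m)|+\sqrt nS(t)D(t)+\sqrt n\int_m^{b_n}S\,dQ.\tag{24}$$
On $[b,\tau)$ we have $d\Gamma\le\rho^2dF/S^3$. By (22), the last term in (24) has mean at most $o(1)+C\rho^2/\varepsilon$ on $\mathcal E$. It exceeds $\varepsilon/6$ there with probability at most $o(1)+C\rho^2/\varepsilon^2$.

For the middle term, let $t_k$ be the supremum of a nonempty block
$$\{t\in\mathcal T\cap[b,b_n]:2^{-k-1}<S(t)\le2^{-k}\}.$$
Then $\Gamma(t_k)\le4^{k+1}r_k$, $1/\bar K(t_k)\le4^{k+1}\rho^2$, and $y_k:=\varepsilon2^k/(6\sqrt n)\le1/6$. By (23) and (19),
$$P(\mathcal E,\ D(t_k)>y_k)\le4e^{-\varepsilon^2/(Cr_k)}+C\rho^2y_k/\varepsilon^2,$$
and these $y_k$ sum to at most $1/3$. We also need the point $b_n$. Integrating $d\Gamma\le\rho^2dF/S^3$ gives $S(b_n)^2\Gamma(b_n)\le o(1)+\rho^2/2$. So (23) gives $P(\mathcal E,\ D(b_n)>1/6)\le o(1)+C\rho^2/\varepsilon^2$.

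Outside the events just bounded, $S(t)|\Delta_n(0,t)|\le\varepsilon/2$ for $t\in\mathcal T\cap[b,b_n]$ and for $t=b_n$. At these points $\sqrt nS(t)\ge\varepsilon$, so $|\Delta_n(0,t)|/\sqrt n\le1/2$ and
$$|\alpha_n(t)|\le2S(t)|\Delta_n(0,t)|\le\varepsilon.$$
For $t>b_n$, monotonicity places both $\sqrt n\hat S(t)$ and $\sqrt nS(t)$ in $[0,2\varepsilon]$. $\square$

**7. Asymptotic normality.** For necessity we use the following form of Kolmogorov's test. No regularity of the times $c_k$ is required.

LEMMA 7.1. *Let $B$ be a Brownian motion. For $k$ in an infinite set of nonnegative integers, let $c_k\ge0$ be nondecreasing, $q_k\asymp2^{-k}$, and $v_k=q_k^2c_k$. If $q_kB(c_k)$ is almost surely bounded, then $\sum_ke^{-\varepsilon/v_k}<\infty$ for some $\varepsilon>0$. If it converges almost surely, the sum is finite for every $\varepsilon>0$.*

PROOF. Since $q_k\to0$, the zero–one law shows that $\omega=\limsup q_k|B(c_k)|$ is a finite constant. In the convergent case the limit is constant and symmetric, so $\omega=0$.

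Let $k'$ be the index preceding $k$, with $c_{k'}=0$ for the first index. The variables $2^{-k}\{B(c_k)-B(c_{k'})\}$ are independent, with variances $d_k=4^{-k}(c_k-c_{k'})$, and their absolute values have upper limit at most $C\omega$. A standard normal tail at $z\ge0$ is at least a constant times $e^{-z^2}$. The second Borel–Cantelli lemma therefore gives $\sum_ke^{-z^2/d_k}<\infty$ for every $z>C\omega$.

Now $4^{-k}c_k=\sum_{j\le k}4^{j-k}d_j$, so $v_k\le C'\max_{j\le k}2^{j-k}d_j$. Hence
$$\sum_ke^{-C'z^2/v_k}\le\sum_j\sum_{i\ge0}e^{-2^iz^2/d_j}<\infty,$$
because $\sum_{i\ge0}u^{2^i}\le2u$ for $0\le u\le1/2$. $\square$

PROOF OF THEOREM 3.1. *Sufficiency.* Assume (L). As $a\downarrow0$, the expression in braces in Lemma 6.1 tends to $0$. Also,
$$E\xi(a)^2\le CJ(a)+\eta(a)^2\to0.$$
We have $\Delta_n(0,t)=\Delta_n(0,a)+\Delta_n(a,t)$ and $\xi(t)=\xi(a)+\xi(a,t)$. By Lemmas 5.1 and 6.1, the finite-dimensional distributions of $\Delta_n(0,\cdot)$ therefore converge to those of $\xi$ on $[0,\tau)$.

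For $b<\tau$, the same lemmas give finite partitions of $\mathcal T\cap[0,b]$ on whose cells the oscillation is arbitrarily small, with arbitrarily high limiting probability. These two properties are equivalent to weak convergence ([11], Theorems 1.5.4 and 1.5.6). It follows that $\alpha_n=S\Delta_n(0,\cdot)+o_P(1)$ converges to $S\xi$ on $\mathcal T\cap[0,b]$.

Under (R), Lemma 6.2 supplies the last cell $\mathcal T\cap[b,1]$, with $b$ close to $\tau$, and identifies the limit on $[\tau,1]$. Use part (i) if $S(\tau)>0$. Use part (ii) if $S(\tau)=0$, noting that $\rho(b)\to0$ by (7).

Under (L′), take $a=m$ in Lemma 6.1 and let $\varepsilon\to\infty$. The series tends to $0$ by dominated convergence. With Lemma 5.1, this bounds $\Delta_n(0,\cdot)$ in probability on $(\mathcal T\cap[0,b])\cup\{m,b\}$ for any $b\in[m,\tau)$. Under (R′), the remaining range is covered by Lemma 6.2(i), or by Lemma 6.2(ii) with $\varepsilon\to\infty$.

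*Necessity.* Assume that $\sup_{\mathcal T}|\alpha_n|=O_P(1)$. Statements in square brackets refer to the case where $\alpha_n$ converges weakly to a limit $\alpha$.

If $\mu_0$ vanishes near $0$, or $0$ is isolated in $\mathcal T$, then $f$ is bounded $\mu_0$-a.e. near $0$, and (L) holds by Proposition 4.1. The same applies to (R) and left neighborhoods of $\tau$. When treating either endpoint we may thus assume that it is a limit of points of $\mathcal T\cap(0,\tau)$, and that $\mu_0$ charges all its neighborhoods.

*Step 1: the $O$- and $o$-conditions.* Almost surely, $\alpha_n$ tends to $\alpha_n(0)=0$ at $0$, tends to $\alpha_n(1)$ as $t\uparrow\tau$, and is constant on $[\tau,1]$. These properties define a closed subspace of $\ell^\infty(\mathcal T)$. In the convergent case $\alpha$ shares them, so the portmanteau theorem gives, for every $\varepsilon>0$,
$$\begin{aligned}\lim_{a\downarrow0}\limsup_nP\Big(\sup_{t\in\mathcal T,\,t\le a}|\alpha_n(t)|\ge\varepsilon\Big)&=0,\\ \lim_{b\uparrow\tau}\limsup_nP\Big(\sup_{t\in\mathcal T,\,t\ge b}|\alpha_n(t)-\alpha_n(1)|\ge\varepsilon\Big)&=0.\end{aligned}\tag{25}$$

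Let $t\in\mathcal T$ have $0<p=\mu_0([0,t])\le1/2$, and take $n=\lfloor1/p\rfloor$. With probability $(1-p)^n\ge1/4$, no observation in $[0,t]$ has mark $0$. On that event,
$$\alpha_n(t)^2=nF(t)^2\ge F(t)^2/(2p).$$
Hence $F(t)^2/\mu_0([0,t])$ is bounded [tends to $0$, by (25)] as $t\downarrow0$ in $\mathcal T$.

On a gap, $F(x)$ is an affine function of $u=\mu_0([0,x])$, so $F^2/u$ is convex in $u$ (with $0/0=0$). Its maximum is attained at an endpoint of the gap. The conclusion thus extends to all $x\downarrow0$.

If $S(\tau)=0$, argue in the same way with $p=\mu_0([t,1])$. When no observation beyond $t$ has mark $0$, we have $\alpha_n(t)-\alpha_n(1)=\sqrt nS(t)$.

*Step 2: passage to the Gaussian process.* For fixed $s<t$ in $\mathcal T\cap(0,\tau)$, boundedness of $\alpha_n$ gives
$$S(t)\Delta_n(s,t)=\alpha_n(t)-\frac{S(t)}{S(s)}\alpha_n(s)+o_P(1).$$
By Lemma 5.1 and the portmanteau theorem, the maximum of $S(t)|\xi(s,t)|$ over a finite set of such pairs is bounded in probability, uniformly in the set. So its supremum over any countable set is almost surely finite. In the convergent case, $S(t)\xi(s,t)$ has the finite-dimensional distributions of $\alpha(t)-\alpha(s)S(t)/S(s)$. Consequently, for sequences $s_j\downarrow0$ and $t_j\uparrow\tau$ in $\mathcal T\cap(0,\tau)$,
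$$\xi(s_j,t)\ \text{ and }\ S(t_j)\xi(s,t_j)\quad\text{are almost surely bounded [convergent].}\tag{26}$$

*Step 3: the left endpoint.* An almost surely bounded Gaussian sequence has bounded variances. By (18),
$$\operatorname{Var}\xi(s,t)\ge\int_s^t\frac{\{\Gamma_1+\Gamma(s)\}^2d\mu_0+\{\Gamma-\Gamma(s)\}^2d\mu_1}{x^2}.$$
Let $s=s_j\downarrow0$. Fatou's lemma and (7) give $J(m)<\infty$. The Wiener integral in (9) is then well defined and tends to $0$ almost surely at $0$. By (18) and (26), $\Gamma(s_j)\beta(s_j)$ is almost surely bounded [convergent].

In each nonempty block defining $\ell_k$, with $k$ large, choose a point $s_k$ such that $F(s_k)^2c(s_k)\ge\ell_k/2$. These points decrease to $0$. Lemma 7.1, with $q_k=\Gamma(s_k)$ and $c_k=c(s_k)$, gives the series condition. This proves (L′) [(L)]. Only the restriction of $\alpha_n$ to a neighborhood of $0$ was used, so (c) is proved as well.

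*Step 4: the right endpoint.* The process $\xi$ is now defined, and by (26), $S(t_j)\xi(t_j)$ is almost surely bounded [convergent]. Write $W_k=W_k'+W_k''$, with independent white noises of intensities $L\,d\mu_k$ and $(1-L)\,d\mu_k$. Let $\xi=\xi'+\xi''$ be the corresponding decomposition of (9). Since $\xi'-\xi''$ has the same law as $\xi$, the sequence $S(t_j)\xi'(t_j)$ is also almost surely bounded [convergent].

By (6), $L\,d\mu_0/x^2=d\Gamma/\Omega^2$ and $L\,d\mu_1/x^2=d\Gamma_1/\Omega^2$. Also $\Omega=\Gamma+\Gamma_1$ tends to infinity at $\tau$. Thus, for $0<s\le t<\tau$,
$$\begin{aligned}E\xi'(s)\xi'(t)&=\int_0^s\frac{\Gamma_1^2\,d\Gamma+\Gamma^2\,d\Gamma_1}{\Omega^2}-\Gamma(s)\int_s^t\frac{\Gamma_1\,d\Gamma-\Gamma\,d\Gamma_1}{\Omega^2}+\Gamma(s)\Gamma(t)\int_t^\tau\frac{d\Omega}{\Omega^2}\\&=\frac{\Gamma\Gamma_1}\Omega(s)-\Gamma(s)\Big\{\frac\Gamma\Omega(t)-\frac\Gamma\Omega(s)\Big\}+\frac{\Gamma(s)\Gamma(t)}{\Omega(t)}\\&=\Gamma(s).\end{aligned}$$
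So $\xi'$ has the law of $B\circ\Gamma$. If $S(\tau)>0$, boundedness forces $\Gamma(\tau)<\infty$. If $S(\tau)=0$, choose $t_k$ in each nonempty block defining $r_k$ such that $S(t_k)^2\Gamma(t_k)\ge r_k/2$. Apply Lemma 7.1 with $q_k=S(t_k)$ and $c_k=\Gamma(t_k)$. Together with Step 1, this proves (R′) [(R)]. $\square$
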